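\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}

\title[A short proof of quasi-convexity of energy]
{A short proof of the quasi-convexity of energy functions along
Teichm\"uller geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kim, Wan and Zhang proved that the energy of harmonic maps from a fixed
closed manifold to a varying hyperbolic surface is quasi-convex along
Teichm\"uller geodesics, provided that the homotopy class satisfies a filling
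hypothesis. Their proof compares energy with length and then applies the
Lenzhen--Rafi theorem on lengths of simple closed curves. We give a short
elementary proof of the comparison. It uses the order of points on the circle
at infinity, a center of mass, and the Poincar\'e inequality. Together with
Scott's theorem on finite covers, the same argument removes the filling
hypothesis.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let \(S\) be a closed oriented surface of genus at least \(2\). Each closed
curve \(\alpha\) on \(S\) has a hyperbolic length \(\ell_X(\alpha)\), which is
a function of the point \(X\) of the Teichm\"uller space \(\mathcal T(S)\).
Lenzhen and Rafi \cite{LR} showed that this function can fail to be convex
along a Teichm\"uller geodesic, but that for simple \(\alpha\) it is always
quasi-convex. Here a function \(F\colon\mathcal T(S)\to[0,\infty)\) is
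\emph{\(K\)-quasi-convex} if
\[
  F(\gamma(t))\le K\max\{F(\gamma(s)),F(\gamma(r))\}
\]
whenever \(\gamma\) is a Teichm\"uller geodesic and \(s<t<r\). Kim, Wan and
Zhang \cite{KWZ} recently extended this property from lengths to energies of
harmonic maps. Our aim is to give a simpler proof of their theorem.

\medskip
\noindent\textbf{Energy functions with varying target.}
Fix a closed connected Riemannian manifold \((M,g)\) and a continuous map
\(u_0\colon M\to S\). For \(X\in\mathcal T(S)\), put
\[
  \mathcal E_{u_0}(X):=\frac12\int_M|du_X|^2\,d\mu_g,
\]
where \(u_X\) is a harmonic map from \(M\) to the hyperbolic surface \(X\) in
the homotopy class given by \(u_0\) and the marking. For earlier work on these
functions, see \cite{Wolf,Minsky,Yamada}.

Following \cite{KWZ}, the \emph{filling hypothesis} asks for essential simple
closed curves \(\Gamma=\{\alpha_1,\ldots,\alpha_N\}\) that fill \(S\), and for
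loops \(\beta_1,\ldots,\beta_N\) in \(M\) with \(u_0\circ\beta_j\) freely
homotopic to \(\alpha_j\). We denote these data by \(\mathfrak F\).

\begin{theorem}[{\cite[Theorem~1.1]{KWZ}}]
\label{thm:main}
Under the filling hypothesis, \(\mathcal E_{u_0}\) is \(K_E\)-quasi-convex for
a constant \(K_E\ge1\) that depends only on \(M,g,u_0,\mathfrak F\) and \(S\).
Equivalently, \(\log\mathcal E_{u_0}\) is additively quasi-convex along
Teichm\"uller geodesics.
\end{theorem}

As in \cite{KWZ}, we deduce this from the Lenzhen--Rafi theorem and a
comparison
\begin{equation}
\label{eq:comparison}
  c_0\,L_\Gamma(X)^2\le\mathcal E_{u_0}(X)\le C_0\,L_\Gamma(X)^2,
  \qquad
  L_\Gamma(X):=\max_{\alpha\in\Gamma}\ell_X(\alpha),
\end{equation}
with \(c_0,C_0>0\) independent of \(X\). The comparison is where the work
lies. In \cite[Lemma~3.1 and Proposition~3.2]{KWZ}, the upper bound is
obtained by perturbing the geodesics of \(\Gamma\) to a ribbon graph and
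showing that only finitely many marked graphs occur. This uses the properness
of filling length functions and the proper discontinuity of the mapping class
group. A Lipschitz map is then built over a triangulation. The lower bound
there comes from the Bochner formula and an elliptic mean value estimate.

We need none of these tools. The graph formed by the geodesics changes with
\(X\), but the cyclic order of the endpoints of their lifts does not. This
order alone shows that a crossing point of two lifts is moved
\(O(L_\Gamma(X))\) by each fixed deck transformation (Lemma~\ref{lem:chain}).
Averaging the orbit of that point gives a smooth competitor, and hence the
upper bound (Lemma~\ref{lem:upper}). The lower bound is the Poincar\'e
inequality for one real function (Lemma~\ref{lem:lower}). Apart from textbook
facts, the only input to Theorem~\ref{thm:main} is the Lenzhen--Rafi theorem,
used exactly as in \cite{KWZ}.

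The three lemmas do not involve the filling hypothesis, and a short additional
argument disposes of it.

\begin{theorem}
\label{thm:general}
For every continuous map \(u_0\colon M\to S\), the function
\(\mathcal E_{u_0}\) is \(K\)-quasi-convex for some \(K=K(M,g,u_0,S)\).
\end{theorem}

Several of the ideas have precedents. The strategy of passing through
\eqref{eq:comparison} is that of \cite{KWZ}, and the principle that a filling
system controls the geometry of \(X\) appears in Kerckhoff's work
\cite[Section~III]{Kerckhoff}. The invariance of the circle at infinity goes
back to Nielsen. Lemma~\ref{lem:upper} is a smooth version of a construction
of Korevaar and Schoen \cite[Proposition~2.6.1]{KS}, carried out with the
Riemannian center of mass \cite{Karcher}; we prove it in full. Two known
results are close in purpose to Lemma~\ref{lem:chain}. Lenzhen, Rafi and Tao
\cite[Theorem~E]{LRT} estimate the best Lipschitz constant between two
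surfaces by the lengths of a short marking, using Thurston's theorem on
stretch maps \cite{Thurston} and the thick-thin decomposition. Breuillard and
Fujiwara \cite[Theorem~1.4]{BF} bound the joint displacement of finitely many
isometries of a hyperbolic space, up to an additive error, by translation
lengths of words of length at most two. Neither result is used below. The
theorems of \cite{KWZ} on asymptotics and on varying domains are separate
results, which we do not discuss.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:background} fixes notation and states the background facts.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:filling}.
Section~\ref{sec:general}, which is not needed for that proof, contains the
proof of Theorem~\ref{thm:general}.

\section{Teichm\"uller space and energy functions}
\label{sec:background}

\subsection{Axes and the circle at infinity}
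\label{subsec:axes}

Put \(\Pi=\pi_1(S)\). For \(X\in\mathcal T(S)\), the marking makes \(\Pi\) act
by deck transformations on \(\widetilde X\cong\mathbb H^2\), whose distance we
denote by \(d\). An element \(a\ne1\) translates along a geodesic line by
\(\ell_X(a)\), the length of the closed geodesic in its conjugacy class.

Fix a reference surface \(X_*\). By an \emph{axis} we mean the translation
axis in \(\widetilde X_*\) of a nontrivial element of \(\Pi\). If \(A\) is the
axis of \(a\), we write \(A^X\) for the translation axis of \(a\) in
\(\widetilde X\). Thus \((hA)^X=hA^X\) for \(h\in\Pi\).

Two geodesic lines \emph{cross} if the endpoints of one lie in different open
arcs bounded by the endpoints of the other. They then meet in exactly one
point. A line \(C\) \emph{separates} \(B\) from \(B'\) if one of the open arcs
bounded by its endpoints contains both endpoints of \(B\), and the other
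contains both endpoints of \(B'\). In that case \(B\) and \(B'\) lie on
opposite sides of \(C\).

The change of marking \(X_*\to X\) induces a \(\Pi\)-equivariant homeomorphism
\(\partial\widetilde X_*\to\partial\widetilde X\); see \cite[Chapter~3]{CB}.
It takes the endpoints of \(A\) to those of \(A^X\). Consequently,
\begin{equation}
\label{eq:invariance}
  \text{crossing and separation are preserved by }A\mapsto A^X.
\end{equation}

\subsection{Harmonic maps and energy functions}

Put \(G=\pi_1(M)\) and \(\theta=(u_0)_*\colon G\to\Pi\). We let \(G\) act on
\(\widetilde X\) through \(\theta\), and write \(\beta y\) for
\(\theta(\beta)y\). A map \(M\to X\) is in the prescribed homotopy class
precisely when it has a \(G\)-equivariant lift
\(v\colon\widetilde M\to\widetilde X\), since any two equivariant maps are
joined by the geodesic homotopy. For smooth equivariant \(v\), the
Hilbert--Schmidt norm \(|dv|\) descends to \(M\). Harmonic maps into \(X\)
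exist in every homotopy class and minimize energy there \cite{ES,Hartman}, so
\begin{equation}
\label{eq:minimum}
  \mathcal E_{u_0}(X)=\min_v E_X(v),
  \qquad
  E_X(v):=\frac12\int_M|dv|^2\,d\mu_g,
\end{equation}
where \(v\) runs over smooth equivariant maps. We use nothing else about
harmonic maps.

\subsection{Lengths along Teichm\"uller geodesics}

We use the following result in this form.

\begin{theorem}[{Lenzhen--Rafi \cite[Theorem~A]{LR}}]
\label{thm:LR}
There is \(K_S\ge1\), depending only on \(S\), such that
\(X\mapsto\ell_X(\alpha)\) is \(K_S\)-quasi-convex for every essential simple
closed curve \(\alpha\) on \(S\).
\end{theorem}

\section{Quasi-convexity under the filling hypothesis}
\label{sec:filling}

All auxiliary choices below are made before \(X\) is given, so no constant
depends on \(X\). A \emph{chain} is a finite sequence of axes, each of which
crosses the next. Repetitions are allowed.

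\begin{lemma}
\label{lem:chain}
Let \(A_0,\ldots,A_{k+1}\) be a chain, where \(k\ge1\) and \(A_i\) is the axis
of \(a_i\). There is a constant \(n\) such that, for all
\(X\in\mathcal T(S)\),
\[
  d\bigl(A_0^X\cap A_1^X,\;A_k^X\cap A_{k+1}^X\bigr)
  \le n\max_{1\le i\le k}\ell_X(a_i).
\]
\end{lemma}

\begin{proof}
By the triangle inequality it is enough to treat a chain \(B,A,C\) of three
axes. Let \(A\) be the axis of \(a\). As \(n\to\infty\), the endpoints of
\(a^nB\) converge to one endpoint of \(A\), and those of \(a^{-n}B\) converge
to the other. Since \(C\) crosses \(A\), we can fix \(n\ge1\) such that \(C\)
separates \(a^{-n}B\) from \(a^nB\).

Now take any \(X\), and put \(p=A^X\cap B^X\). By \eqref{eq:invariance}, the
line \(C^X\) separates \(a^{-n}B^X\) from \(a^nB^X\). These two lines contain
\(a^{-n}p\) and \(a^np\), respectively. Hence \(C^X\) meets \(A^X\) in the
segment \([a^{-n}p,a^np]\), every point of which is within \(n\ell_X(a)\) of
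\(p\).
\end{proof}

\begin{lemma}
\label{lem:upper}
There are a finite set \(F\subset G\) and a constant \(C\) such that, for all
\(X\in\mathcal T(S)\) and all \(o\in\widetilde X\),
\[
  \mathcal E_{u_0}(X)\le C\max_{\beta\in F}d(o,\beta o)^2.
\]
\end{lemma}

\begin{proof}
Choose a compact set \(D\subset\widetilde M\) with \(GD=\widetilde M\). Take a
nonnegative function in \(C_c^\infty(\widetilde M)\) that is positive on
\(D\), and divide it by the sum of its translates. Call the result \(\phi\).
The functions \(\phi_\beta=\phi\circ\beta^{-1}\), \(\beta\in G\), form a
locally finite partition of unity. Let \(F\) be the finite set of \(\beta\)
for which the support of \(\phi_\beta\) meets \(D\).

Given \(X\) and \(o\), put \(R=\max_{\beta\in F}d(o,\beta o)\) and
\[
  f_\beta(y)=\tfrac12\,d(y,\beta o)^2,
  \qquad
  \Psi_x(y)=\sum_{\beta\in G}\phi_\beta(x)f_\beta(y)
  \qquad(x\in\widetilde M,\ y\in\widetilde X).
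\]
On the hyperbolic plane each \(f_\beta\) is smooth and proper, with Hessian
\(\nabla^2f_\beta\ge\mathrm{Id}\). The same is therefore true of \(\Psi_x\),
which thus has a unique critical point \(v(x)\), its minimum. The map \(v\) is
smooth by the implicit function theorem, and equivariant because
\(\Psi_{\beta x}(\beta y)=\Psi_x(y)\).

Let \(x\in D\). Since \(\Psi_x(v(x))\le\Psi_x(o)\le R^2/2\), one of the points
\(\beta o\), \(\beta\in F\), is within \(R\) of \(v(x)\). Hence all of them
are within \(3R\), that is, \(|\nabla f_\beta|\le3R\) at \(v(x)\) for
\(\beta\in F\). Differentiating the identity \(\nabla\Psi_x(v(x))=0\) in \(x\)
gives
\[
  \nabla^2\Psi_x\circ dv=-\sum_{\beta\in F}d\phi_\beta\otimes\nabla f_\beta,
  \qquad\text{so}\qquad
  |dv|\le3R\,\max_D\sum_{\beta\in F}|d\phi_\beta|.
\]
By equivariance this bound holds on all of \(\widetilde M\). Square it,
integrate over \(M\), and use \eqref{eq:minimum}.
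\end{proof}

\begin{lemma}
\label{lem:lower}
For each \(\beta\in G\) with \(\theta(\beta)\ne1\), there is a constant
\(C_\beta\) such that, for all \(X\in\mathcal T(S)\),
\[
  \ell_X(\theta(\beta))^2\le C_\beta\,\mathcal E_{u_0}(X).
\]
\end{lemma}

\begin{proof}
Fix a small ball \(U\subset\widetilde M\), and a connected, relatively compact
open set \(\Omega\) with smooth boundary that contains \(U\cup\beta U\). The
projection \(\Omega\to M\) is at most \(m\)-to-one for some \(m\).

Given \(X\), put \(\ell=\ell_X(\theta(\beta))\), and identify \(\widetilde X\)
with the upper half-plane so that \(\beta\) acts by \(z\mapsto e^\ell z\). For
a smooth equivariant map \(v\), the function \(f=\log\operatorname{Im}v\)
satisfies \(f\circ\beta-f=\ell\) and \(|df|\le|dv|\). Let \(\bar f\) be its
mean over \(\Omega\), and let \(P\) be the constant in the Poincar\'e
inequality on \(\Omega\). As \(\beta\) preserves volume,
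\begin{align*}
  \ell\,\vol(U)^{1/2}
  &=\|f\circ\beta-f\|_{L^2(U)}
  \le2\|f-\bar f\|_{L^2(\Omega)}\\
  &\le2P\|df\|_{L^2(\Omega)}
  \le2P\sqrt{2mE_X(v)}.
\end{align*}
Now minimize over \(v\).
\end{proof}

\begin{proposition}
\label{prop:comparison}
Under the filling hypothesis, \eqref{eq:comparison} holds for all
\(X\in\mathcal T(S)\), with constants \(0<c_0\le C_0\) depending only on
\(M,g,u_0,\mathfrak F\) and \(S\).
\end{proposition}

\begin{proof}
\emph{Lower bound.}
Join each loop \(\beta_j\) to the basepoint and apply Lemma~\ref{lem:lower}.

\smallskip
\noindent\emph{Upper bound.}
Because \(\Gamma\) fills, its geodesic representatives cut \(X_*\) into disks
\cite[Section~III]{Kerckhoff}. Their union is therefore a connected graph
whose fundamental group maps onto \(\Pi\), and so its preimage in
\(\widetilde X_*\) is connected. This preimage is the union of a locally
finite, \(\Pi\)-invariant family \(\mathcal A\) of axes of conjugates of the
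\(\alpha_j\). Distinct lines that meet must cross, so any two members of
\(\mathcal A\) are joined by a chain in \(\mathcal A\).

Fix two crossing axes \(A,B\in\mathcal A\), and put \(o_X=A^X\cap B^X\). For
each \(h\in\Pi\), choose a chain \(B,A,\ldots,hA,hB\) in \(\mathcal A\). In
\(\widetilde X\), its first two lines meet at \(o_X\) and its last two meet at
\(ho_X\). Lemma~\ref{lem:chain} gives
\[
  d(o_X,ho_X)\le n_h\,L_\Gamma(X)
\]
with \(n_h\) independent of \(X\). Apply this to the finitely many
\(h\in\theta(F)\), and use Lemma~\ref{lem:upper} with \(o=o_X\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A maximum of \(K_S\)-quasi-convex functions is \(K_S\)-quasi-convex, so
Theorem~\ref{thm:LR} shows that \(L_\Gamma\) is \(K_S\)-quasi-convex. For a
Teichm\"uller geodesic \(\gamma\) and \(s<t<r\),
Proposition~\ref{prop:comparison} then gives
\begin{align*}
  \mathcal E_{u_0}(\gamma(t))
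  &\le C_0K_S^2\max\bigl\{L_\Gamma(\gamma(s))^2,L_\Gamma(\gamma(r))^2\bigr\}\\
  &\le\frac{C_0}{c_0}K_S^2
  \max\bigl\{\mathcal E_{u_0}(\gamma(s)),\mathcal E_{u_0}(\gamma(r))\bigr\}.
\end{align*}
This is the assertion, with \(K_E=K_S^2C_0/c_0\).
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:upper} bounds \(|dv|\) pointwise. Taking
\(M=X_*\), we obtain a smooth map \(X_*\to X\), compatible with the markings,
whose Lipschitz constant is \(O(L_\Gamma(X))\). This recovers
\cite[Lemma~3.1]{KWZ}.
\end{remark}

\section{Quasi-convexity without the filling hypothesis}
\label{sec:general}

In general the image \(H=\theta(G)\) need not contain any simple closed curve.
We first extend Theorem~\ref{thm:LR} to arbitrary curves, by the standard
device of passing to a finite cover.

\begin{lemma}
\label{lem:nonsimple}
For every nontrivial \(a\in\Pi\), the function \(X\mapsto\ell_X(a)\) is
\(K_a\)-quasi-convex for some \(K_a\).
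\end{lemma}

\begin{proof}
By Scott's theorem \cite{Scott}, there is a finite cover \(\widehat S\to S\)
such that \(a\) belongs to \(\pi_1(\widehat S)\) and is represented on
\(\widehat S\) by a simple closed curve. The pullback map
\(\mathcal T(S)\to\mathcal T(\widehat S)\) preserves the length of \(a\). It
takes Teichm\"uller geodesics to Teichm\"uller geodesics, since the natural
coordinates of a holomorphic quadratic differential lift to natural
coordinates of its pullback. Apply Theorem~\ref{thm:LR} on \(\widehat S\).
\end{proof}

\begin{proposition}
\label{prop:general}
If \(H\) is nontrivial, then \eqref{eq:comparison} holds for some nonempty
finite set \(\Gamma\subset H\setminus\{1\}\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lower}, the lower bound holds for any such \(\Gamma\). If
\(H=\langle a\rangle\) is cyclic, take \(\Gamma=\{a\}\) and apply
Lemma~\ref{lem:upper} with \(o\) on the axis of \(a\) in \(\widetilde X\).

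Otherwise \(H\) acts on \(\widetilde X_*\) as a non-elementary Fuchsian group.
Its limit set is then infinite, and any two disjoint open arcs that meet the
limit set are joined by the axis of an element of \(H\)
\cite[Theorem~5.3.8]{Beardon}. Using four disjoint arcs, we find two elements
of \(H\) with crossing axes \(A\) and \(B\).

We claim that for each \(h\in H\) there is a chain \(B,A,\ldots,hA,hB\)
consisting of axes of elements of \(H\). This is clear if \(hA\) equals or
crosses \(A\). If not, then \(A\) and \(hA\) are disjoint, and by discreteness
they have no common endpoint. Let \(I\) be the open arc cut off by \(A\) on
the side away from \(hA\), and \(I'\) the open arc cut off by \(hA\) on the
side away from \(A\). These arcs are disjoint. Both meet the limit set, since
they contain an endpoint of \(B\) and of \(hB\), respectively. So they are
joined by the axis \(C\) of an element of \(H\), and \(B,A,C,hA,hB\) is a
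chain.

Choose such a chain for each \(h\in\theta(F)\), and let \(\Gamma\) contain one
element of \(H\) for each axis that occurs. Lemmas~\ref{lem:chain}
and~\ref{lem:upper}, with \(o=A^X\cap B^X\), give the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If \(H\) is trivial, constant maps are equivariant and
\(\mathcal E_{u_0}\equiv0\). Otherwise take \(\Gamma\) from
Proposition~\ref{prop:general}. By Lemma~\ref{lem:nonsimple}, \(L_\Gamma\) is
quasi-convex with constant \(\max_{a\in\Gamma}K_a\), and we conclude as in the
proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
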